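# Critical entanglement wedges of defect subregions of arbitrary shape in double holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** In double holography, a subregion of the conformal defect has an entanglement wedge only if the brane carries enough degrees of freedom. This transition was found numerically for an interval in AdS$_4$. We derive it analytically for every bounded smooth subregion, every boundary dimension $d\ge3$ and every non-negative DGP coupling. The critical brane angle $\theta_c$ is independent of the shape and of how the bath is removed. Above it, the wedge obeys inner and outer bounds that are both saturated by balls. As the brane angle $\theta_0$ decreases to $\theta_c$, the depth of the wedge vanishes as $(\theta_0-\theta_c)^{1/2}$ with an explicit amplitude. Its rescaled shape converges to the solution of the Loewner–Nirenberg problem on the subregion. For an interval we obtain the logarithmic terms of the entanglement and reflected entropy throughout the stable phase. The first vanishes at the transition, while the second does not.

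## 1 Introduction

In holography, entanglement determines which part of spacetime a subsystem encodes. This part, the entanglement wedge, is bounded by the Ryu–Takayanagi (RT) surface [1], or by a quantum extremal surface (QES) when bulk fields matter [2]. Double holography [3–5] makes the QES computable. The gravitating region becomes a Planck brane in a higher-dimensional AdS space, and

$$
S=\min\left[\frac{\mathrm{Area}(\Gamma)}{4G_N^{(d+1)}}+\frac{\mathrm{Area}(\gamma)}{4G_b^{(d)}}\right].\tag{1.1}
$$

Here $\Gamma$ is a classical surface that ends on the brane along the QES $\gamma$. The second term comes from a Dvali–Gabadadze–Porrati (DGP) term in the brane action.

For $d\ge3$, analytic solutions of (1.1) have relied on symmetry. Strips and infinite wedges were solved in [6], and planar and hyperbolic belts with a DGP term in [7]. These solutions exhibit a critical brane angle, beyond which the surface of a strip no longer reaches the brane [6–8].

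Liu, Chen, Ling, Peng, Tian and Xian [9] considered a finite interval $\mathcal D$ of the defect itself, in $d=3$. They attached a bath region of width $a$ to it and followed the RT surface numerically as $a\to0$. The wedge collapses in a *shrinking phase* and survives in a *stable phase*. Their fits suggest that, in the semi-classical limit,

$$
S[\mathcal D]\simeq c\,\frac{\ell}{\epsilon}+2c'\log\frac{\ell}{\epsilon},\qquad S^R\simeq c'\log\frac{\ell}{\epsilon}.\tag{1.2}
$$

Here $\ell$ is the length of the interval, $\epsilon$ is the cutoff, $S^R$ is the reflected entropy of its halves, and $c$, $c'$ are the bath and defect central charges. Two intervals were later studied numerically in [10], where the brane fields were found to lower the mutual information.

In this paper we treat subregions of any shape and topology, in every $d\ge3$. We prove that the transition always occurs at the critical angle of the strip, and we bound the wedge sharply from both sides. Our main result is the critical behavior: the exponent, the amplitude and the limiting shape of the QES. The shape is given by the Loewner–Nirenberg metric [11] of $\mathcal D$, which in $d=4$ is its Poincaré metric. For the interval, we replace the fits (1.2) by formulas valid throughout the stable phase, and find an order-$c$ correction to the first logarithm.

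The method is to transplant the symmetric solutions of [6, 7] onto non-symmetric foliations of the brane, where they become barriers. One foliation uses Epstein's envelopes of horospheres [12]. These were used as barriers for minimal surfaces in $\mathbb H^3$, without a brane, in [13]. We also use the standard barrier and cut-and-paste arguments for RT surfaces [14], and Calabi's support functions [15].

Section 2 describes the setup and the barriers. Section 3 states the results and then derives them. Section 4 discusses consequences and open questions.

## 2 The setup in double holography

### 2.1 The gravitational background

From the bulk perspective, the ground state is pure AdS$_{d+1}$ ending on a brane $\mathcal B$. From the brane perspective it is AdS$_d$ gravity coupled to a bath. From the boundary perspective it is a CFT$_d$ ending on a conformal defect.

We set $L=1$ and $c=L^{d-1}/4G_N^{(d+1)}=1$, and write

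$$
m=d-2,\qquad n=d-1,\qquad \lambda=G_N^{(d+1)}/G_b^{(d)} .
$$

With $z=r\sin\theta$, $x=r\cos\theta$, $\sinh\rho=-\cot\theta$ and $y\in\mathbb R^m$, a time slice has metric

$$
\frac{dz^2+dx^2+dy^2}{z^2}=d\rho^2+\cosh^2\!\rho\;\frac{dr^2+dy^2}{r^2}.\tag{2.1}
$$

The last factor is the unit hyperbolic space $\mathbb H$ of dimension $m+1$. We denote its gradient and Laplacian by $\nabla$ and $\Delta$.

The bath is at $\theta=0$, the defect at $r=0$, and the brane at $\theta=\theta_0$, or $\rho=\rho_0$. The Neumann condition fixes the tension in terms of $\theta_0$ and $\lambda$. Throughout,

$$
\pi/2<\theta_0<\pi,\qquad \lambda\ge0,\qquad s:=\sinh\rho_0=-\cot\theta_0 .
$$

### 2.2 The RT surface and its barriers

Let $\mathcal D\subset\mathbb R^m$ be bounded and open, with smooth boundary. It need not be connected. A *collar* $\mathcal A_a$ is any relatively open subset of $\{z=0,\ x\ge0\}$ that contains $\mathcal D$ and lies within distance $a$ of it. The regions used in [9] are examples.

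The bulk wedge $\mathcal E_a$ is a relatively open subset of $\{\rho\le\rho_0\}$, bounded in the coordinates $(z,x,y)$. By homology, it contains all bulk points near each point of $\mathcal A_a$, and reaches $z=0$ only on $\overline{\mathcal A_a}$. Its boundary is the RT surface $\Gamma$. The wedge on the brane is $\mathcal W_a=\mathcal E_a\cap\mathcal B$, with boundary $\gamma$.

As usual, we take RT surfaces to exist and to be smooth, and to be transverse to the brane where they meet it. The wedges are defined at zero cutoff, before $a\to0$.

Let $\nu$ and $\nu_{\mathcal W}$ be the outward unit normals of the two wedges. Varying $S=\mathrm{Area}(\Gamma)+\lambda\,\mathrm{Area}(\gamma)$ gives

$$
\mathsf H:=\operatorname{div}\nu=0\ \text{ on }\Gamma,\qquad 
\mathsf B:=-\nu\cdot\partial_\rho+\lambda\operatorname{div}_{\mathcal B}\nu_{\mathcal W}=0\ \text{ on }\gamma .\tag{2.2}
$$

The DGP term contributes the mean curvature of $\gamma$. For $\lambda\ne0$, (2.2) therefore differs from the first-order boundary condition in the December 2023 version of [9].

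Suppose that two regions $\mathcal F\subset\mathcal F'$ share a boundary point. Then, at that point,

$$
\mathsf H[\mathcal F]\ge\mathsf H[\mathcal F']\ \text{ if it is off the brane},\qquad 
\mathsf B[\mathcal F]\ge\mathsf B[\mathcal F']\ \text{ if it is on the brane}.\tag{2.3}
$$

Indeed, the smaller region has the larger mean curvature and the smaller contact angle. The second inequality uses $\lambda\ge0$.

Our barriers are regions $\{u>U(\rho)\}$, where $u$ is a function on $\mathbb H$ with $|\nabla u|=1$. Define $\beta(\rho)\in(0,\pi)$ by $U'=-\cot\beta/\cosh\rho$. Then $\nu=-\cos\beta\,\partial_\rho-\sin\beta\,\nabla u/\cosh\rho$, and

$$
\mathsf H=\sin\beta\left(\beta'-n\tanh\rho\cot\beta-\frac{\Delta u}{\cosh\rho}\right),\qquad 
\mathsf B=\cos\beta-\frac{\lambda\,\Delta u}{\cosh\rho_0}.
$$

The signed distance from a hemisphere in $\mathbb H$ satisfies $\Delta u=m\tanh u$. In that case $\mathsf H=0$ becomes

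$$
U'=-\frac{\cot\beta}{\cosh\rho},\qquad \beta'=n\tanh\rho\cot\beta+\frac{m\tanh U}{\cosh\rho}.\tag{2.4}
$$

We call a solution of (2.4) a *profile*. For a profile and any $u$ of unit gradient,

$$
\mathsf H=\frac{\sin\beta}{\cosh\rho}\,(m\tanh U-\Delta u),\qquad 
\mathsf B=\mathsf B_0+\frac{\lambda}{\cosh\rho_0}\,(m\tanh U-\Delta u),\tag{2.5}
$$

where

$$
\mathsf B_0=\cos\beta(\rho_0)-\frac{m\lambda\tanh U(\rho_0)}{\cosh\rho_0}.\tag{2.6}
$$

Thus a single inequality for $\Delta u$ controls both the bulk equation and the boundary condition.

## 3 Entanglement wedges and entropies

### 3.1 The universal behavior

The dependence on the couplings enters through two functions of $\chi\in(0,\pi)$,

$$
T(\chi)=\frac1n\int_0^\chi\left(\frac{\sin\psi}{\sin\chi}\right)^{1/n}d\psi,\qquad \Lambda(\chi)=\cos\chi+T(\chi)\sin\chi .\tag{3.1}
$$

They obey $nT'=1-T\cot\chi$ and $\Lambda'=-mT'\sin\chi$. Since $T<\chi/n$ for $\chi\le\pi/2$, we have $T'>0$ everywhere. So $T$ increases from $0$ to $\infty$, and $\Lambda$ decreases from $1$ to $-1$.

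For $m\lambda<1$, define $\chi_c$ and $\theta_c$ by

$$
\Lambda(\chi_c)=m\lambda,\qquad -\cot\theta_c=T(\chi_c)=:s_c .\tag{3.2}
$$

For $m\lambda\ge1$, put $\theta_c=\pi/2$. This is the critical angle of the strip [6–8]. For $d=3$ and $\lambda=0$, its known value $\theta_c\approx2.494$ [6] agrees with the estimate $2.5$ of [9].

The dependence on the shape enters through the Loewner–Nirenberg problem

$$
|\partial v|^2-\frac2m\,v\,\partial^2v=1,\qquad v>0\ \text{ in }\mathcal D,\qquad v=0\ \text{ on }\partial\mathcal D,\tag{3.3}
$$

where $\partial$ and $\partial^2$ are the flat gradient and Laplacian. It has a unique solution $v_{\mathcal D}$, smooth in $\mathcal D$, which increases with the domain.

- For $m\ge3$ this is the theorem of [11]. The metric $dy^2/v_{\mathcal D}^2$ is complete, with constant negative scalar curvature.
- For $m=2$, $dy^2/v_{\mathcal D}^2$ is the Poincaré metric.
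- For $m=1$, $v_{\mathcal D}=(y-y_1)(y_2-y)/(y_2-y_1)$ on each component $(y_1,y_2)$.

We extend $v_{\mathcal D}$ by zero. If $\mathcal D'$ runs through inner or outer parallel domains tending to $\mathcal D$, then $v_{\mathcal D'}\to v_{\mathcal D}$ uniformly. This follows from uniqueness: the monotone limit solves the equation, and it vanishes on $\partial\mathcal D$ by comparison with exteriors of balls.

We use two functions on $\mathbb H$. The first is

$$
u_{\mathcal D}(r,y)=\max_{\xi\in\mathcal D}\ \log\frac{2r\,v_{\mathcal D}(\xi)}{r^2+|y-\xi|^2},\tag{3.4}
$$

whose superlevel sets are unions of horoballs. For the second, take any bounded smooth $\mathcal D'\supset\overline{\mathcal D}$. Let $\mathcal W_{\rm cl}\subset\mathbb H$ be its classical wedge, bounded by the ordinary RT surface $\gamma_{\rm cl}$ of AdS$_d$. Let $u_{\rm cl}$ be the signed distance from $\gamma_{\rm cl}$, positive in $\mathcal W_{\rm cl}$.

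The following statements hold for every $\mathcal D$ and every family of collars.

**(I) Shrinking phase.** If $\theta_0\le\theta_c$, every Euclidean neighborhood of $\overline{\mathcal D}$ contains $\mathcal E_a$ for small $a$.

**(II) Stable phase.** If $\theta_0>\theta_c$, there is a profile $U_*$, independent of $\mathcal D$ and with $u_*:=U_*(\rho_0)>0$, such that

$$
\{\rho>0,\ u_{\mathcal D}>U_*(\rho)\}\subset\mathcal E_a\quad\text{for every }a.\tag{3.5}
$$

Every bulk accumulation point of $\mathcal E_a$ as $a\to0$ lies in

$$
\{\rho>0,\ u_{\rm cl}\ge U_*(\rho)\}.\tag{3.6}
$$

For a ball, the boundaries of these two regions coincide as $\mathcal D'\to\mathcal D$.

**(III) Critical shape.** Let $m\lambda<1$ and put $\kappa=2e^{-u_*}$. For every $\delta>0$ there is $\theta_1>\theta_c$ such that, for each $\theta_0\in(\theta_c,\theta_1)$ and all sufficiently small $a$,

$$
\{r<\kappa\,v_{\mathcal D}(y)\}\ \subset\ \mathcal W_a\ \subset\ \{r<\kappa\,(v_{\mathcal D}(y)+\delta)\}.\tag{3.7}
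$$

The amplitude is

$$
\kappa=\frac{1}{\sin^2\theta_c}\sqrt{\frac{2(\theta_0-\theta_c)}{\mathcal C}}\;\big[1+O(\theta_0-\theta_c)\big],\tag{3.8}
$$

$$
\mathcal C=n\int_0^{\chi_c}\left(\frac{\sin\chi}{\sin\chi_c}\right)^{3/n}T'(\chi)^2\,d\chi+\frac{\lambda(1+s_c^2)}{\sin\chi_c}>0 .\tag{3.9}
$$

For example, let $d=4$ and let $\mathcal D$ be the image of the unit disk under a conformal map $f$. The critical QES above $y=f(\zeta)$ then lies at depth $r\simeq\frac\kappa2(1-|\zeta|^2)\,|f'(\zeta)|$.

Only (3.6) uses global minimality. The other statements hold for every solution of (2.2) that obeys the homology condition, so no competing saddle can evade them.

### 3.2 Exact results for the profiles

**Solution by quadrature.** Profiles extremize the length in the metric $d\rho^2+\cosh^2\!\rho\,dU^2$, weighted by $w=(\cosh\rho\cosh U)^m$. Introduce polar coordinates

$$
R\cos\varphi=\cosh\rho\sinh U,\qquad R\sin\varphi=\sinh\rho=:X .
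$$

The metric becomes $dR^2/(1+R^2)+R^2d\varphi^2$, and $w=(1+R^2)^{m/2}$. Let $\chi$ be the angle between the curve and the inward radial direction. Conservation of angular momentum gives the first equation below. The second follows from it and from $d\varphi=-\tan\chi\,dR/(R\sqrt{1+R^2})$:

$$
R\,(1+R^2)^{m/2}\sin\chi=K,\qquad \varphi=-\eta+\int_0^\chi\frac{\sqrt{1+R^2}}{1+nR^2}\,d\chi' .\tag{3.10}
$$

Here $K>0$ and $0<\chi<\pi$. The integrand is less than one and decreases with $R$. Hence its integral $\Omega(K)$ over $(0,\pi)$ decreases strictly from $\pi$ to $0$ as $K$ grows. We take $0\le\eta<\Omega(K)$.

Each of these curves is a graph over $\rho$. To see this, note that the bulk Hessian of $X$ is $X$ times the metric. On a minimal surface this gives $\frac{d}{dl}\big(w\frac{dX}{dl}\big)=nwX$, with $l$ the arc length.

- For $\eta=0$ we have $0<\varphi<\chi$, so $X>0$ and $w\,dX/dl$ increases. Also $X\le R\varphi\le\chi$ for $\chi\le\pi/2$, so $X\to0$ at the start of the curve. This forces $dX/dl>0$. The resulting profile $U_K$ is defined for $\rho>0$, and tends to $+\infty$ as $\rho\to0$. It is anchored on the defect.
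- For $\eta>0$, $X$ runs from $-\infty$ to $\infty$ and vanishes once. There $w\,dX/dl$ takes its minimum, which is positive. The resulting profile $U_{K,\eta}$ is bounded, because $\tanh U=R\cos\varphi/\sqrt{1+R^2}$. It is anchored in the bath.

Two limits follow from this formula for $\tanh U$. As $\eta\to0$, $U_{K,\eta}$ tends to $U_K$ with its derivative for $\rho>0$, and to $+\infty$ for $\rho\le0$. As $K\to\infty$, we have $R\to\infty$ and $\varphi\to0$ uniformly, so

$$
\inf_{\rho,\eta}U_{K,\eta}\to+\infty .\tag{3.11}
$$

**The boundary condition.** Set $\eta=0$ and label values at the brane by a subscript $0$, so that $R_0\sin\varphi_0=s$. In the orthonormal polar frame, the tangent is $(-\cos\chi,\sin\chi)$ and $\partial_\rho=(\sqrt{1+R^2}\sin\varphi,\cos\varphi)/\cosh\rho$. Therefore

$$
\cosh\rho_0\;\mathsf B_0(K)=\cos\chi_0\cos\varphi_0+\sqrt{1+R_0^2}\,\sin\chi_0\sin\varphi_0-\frac{m\lambda R_0\cos\varphi_0}{\sqrt{1+R_0^2}} .\tag{3.12}
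$$

We need three properties of this function.

First, $\mathsf B_0$ is strictly decreasing in $K$. As $\rho\to0$, (3.10) gives $\beta\to0$ and $e^{U_K}\simeq2[K/((n+1)\rho)]^{1/n}$. So if $K_2>K_1$, then $U_2>U_1$ initially. While this holds, (2.4) gives

$$
(\beta_2-\beta_1)'=-p\,(\beta_2-\beta_1)+q,\qquad p\ge0,\quad q>0 .
$$

The difference starts at zero, so $\beta_2>\beta_1$. Then $(U_2-U_1)'>0$, and both inequalities persist up to $\rho_0$. The claim follows from (2.6).

Second, $\mathsf B_0>0$ whenever $\varphi_0\ge\pi/2$. In that case $\chi_0>\pi/2$, so no term of (3.12) is negative. This covers small $K$. Indeed, as $K\to0$ we have $\varphi\to\chi$ uniformly, and $\sin\chi_0\to0$ because $R_0\ge s$. The bound $X\le\chi$ excludes $\chi_0\to0$, so $\varphi_0\to\pi$.

Third, consider large $K$. With $\sigma=(\sin\chi/\sin\chi_0)^{1/n}$, (3.10) gives

$$
R=\frac{R_0}{\sigma}\left[1+\frac{m(1-\sigma^2)}{2nR_0^2}+O(R_0^{-4})\right],\qquad
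\frac{d\varphi}{d\chi}=\frac{\sigma}{nR_0}\left[1+\frac{(2m-1)\sigma^2-m}{2nR_0^2}+O(R_0^{-4})\right].
$$

Put $T=T(\chi_0)$ and $T_3=\frac1n\int_0^{\chi_0}\sigma^3d\chi$. Then

$$
s=T+\frac1{R_0^2}\left[\frac{(2m-1)T_3-mT}{2n}-\frac{T^3}{6}\right]+O(R_0^{-4}),\tag{3.13}
$$

$$
\frac{\cosh\rho_0}{\cos\varphi_0}\,\mathsf B_0=\cos\chi_0+s\sin\chi_0-m\lambda+\frac{s(1+s^2)\sin\chi_0+m\lambda}{2R_0^2}+O(R_0^{-4}).\tag{3.14}
$$

Hence $\cosh\rho_0\,\mathsf B_0\to\Lambda(T^{-1}(s))-m\lambda$. This limit is negative exactly when $\theta_0>\theta_c$.

It follows that for $\theta_0\le\theta_c$, $\mathsf B_0>0$ for all $K$. For $\theta_0>\theta_c$, $\mathsf B_0$ has a single zero $K_*$, where it changes from positive to negative. We define $U_*=U_{K_*}$. The second property gives $\varphi_0<\pi/2$ at $K_*$, that is, $u_*>0$.

**The critical amplitude.** For each fixed $K$, $\mathsf B_0$ is positive at $\theta_c$ and hence nearby. So $K_*\to\infty$ as $\theta_0\downarrow\theta_c$.

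Set (3.14) to zero, and linearize it and (3.13) about $(\chi_c,s_c)$. Eliminate $\chi_0-\chi_c$ using $\sin\chi_c-s_c\cos\chi_c=nT'(\chi_c)\sin\chi_c$. The result is

$$
s-s_c=\frac{\mathcal C}{2R_0^2}+O(R_0^{-4}),\qquad 
m\,\mathcal C=(2m-1)T_3-(m-1)s_c+\frac{2-m}{3}s_c^3+\frac{m\lambda}{\sin\chi_c},\tag{3.15}
$$

with $T_3$ evaluated at $\chi_c$. This constant equals (3.9), by (3.2) and the identity

$$
mn\int_0^{\chi_0}\sigma^3\,T'(\chi)^2\,d\chi=(2m-1)T_3-(m-1)T-\frac n3T^3-T^2\cot\chi_0 .
$$

To check the identity, multiply it by $\sin^{3/n}\chi_0$. Both sides then vanish at $\chi_0=0$ and have derivative $\frac mn\sin^{3/n}\chi_0\,(1-T\cot\chi_0)^2$.

Finally, $\cosh u_*=\sin\theta_0\sqrt{1+R_0^2}$ and $ds/d\theta_0=1/\sin^2\theta_0$. These turn (3.15) into (3.8).

### 3.3 Exact results for a defect subregion $\mathcal D$

#### 3.3.1 The phase transition as $a\to0$

**The Laplacian of the horoball function.** We first rederive the curvature formula of [12] in the form we need. Write (3.4), for a domain with solution $v$, as $u=\max_\xi F$, where

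$$
F=\log\frac{2r\,v(\xi)}{N},\qquad N=r^2+|y-\xi|^2 .
$$

Direct differentiation gives

$$
|\nabla F|=1,\qquad \Delta F=-m,\qquad \nabla F_{\xi_i}\cdot\nabla F_{\xi_j}=\frac{4r^2}{N^2}\,\delta_{ij}.
$$

At a maximizer $\xi_0$ we have $\partial v/v=2(\xi_0-y)/N$, and so $|\partial v|^2/v^2=4/N-4r^2/N^2$. Hence

$$
-F_{\xi_i\xi_j}=\frac{2\delta_{ij}}{N}-\frac{v_{ij}}{v}=\frac{2r^2}{N^2}\big(1+e^{-2u}Q\big)_{ij},\qquad Q_{ij}=|\partial v|^2\delta_{ij}-2v\,v_{ij}.
$$

If this matrix is positive definite, the critical point moves smoothly with $(r,y)$. The critical value then has unit gradient, and its Laplacian is

$$
\Delta F+\sum_{i,j}(-F_{\xi\xi})^{-1}_{ij}\,\nabla F_{\xi_i}\cdot\nabla F_{\xi_j}=-m+2\operatorname{tr}\big(1+e^{-2u}Q\big)^{-1}.\tag{3.16}
$$

Equation (3.3) says precisely that $\operatorname{tr}Q=m$. By the arithmetic–harmonic mean inequality, (3.16) is at least $-m+2m/(1+e^{-2u})=m\tanh u$.

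The maximizer may be degenerate or non-unique. To cover this, replace $v$ by $v\,e^{-\delta|\xi-\xi_0|^2}$. This makes $\xi_0$ non-degenerate and shifts $Q$ by $4\delta v^2$. Thus at every point, $u$ is touched from below by a smooth function $\tilde u$ of unit gradient with

$$
\Delta\tilde u\ge m\tanh u-O(\delta)\quad\text{at that point}.\tag{3.17}
$$

**The inner bound (3.5).** Let $\theta_0>\theta_c$ and $K>K_*$, so that $\mathsf B_0<0$. Let $u$ be the function (3.4) for an inner parallel domain of $\mathcal D$. Consider

$$
Z=\{0<\rho\le\rho_0,\ u\ge U_K(\rho)\}\setminus\mathcal E_a .
$$

This set is compact. Indeed, $U_K$ is bounded below, so the points of $Z$ project into horoballs of bounded diameter based in a compact subset of $\mathcal D$. Such points belong to $\mathcal E_a$ once $r$ is small. The projection of $Z$ therefore stays in a compact part of $\mathbb H$. There $u$ is bounded, so $\rho$ stays away from zero.

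Suppose that $t=\max_Z(u-U_K)>0$. Then $\{u-t>U_K\}\subset\mathcal E_a$. Near the maximizing point, the smooth region $\{\tilde u-t>U_K\}$ touches $\Gamma$ from inside. For small $\delta$, (3.17) gives

$$
\Delta\tilde u\ge m\tanh(U_K+t)-O(\delta)>m\tanh U_K .
$$

By (2.5), this region has $\mathsf H<0$, and $\mathsf B<0$ if the point is on the brane. Either case contradicts (2.2) and (2.3).

So $\{u>U_K\}\subset\mathcal E_a$. Letting $K\downarrow K_*$ and letting the inner domain exhaust $\mathcal D$ proves (3.5). Choosing $\xi=y$ in (3.4) gives $e^{u_{\mathcal D}}\ge2v_{\mathcal D}(y)/r$. This proves the first inclusion of (3.7), in fact for all $\theta_0>\theta_c$.

**Outer barriers.** Let $\mathsf B_0(K)>0$, and take $\eta>0$ small enough that $U_{K,\eta}$ also has $\mathsf B_0>0$. Suppose that a continuous function $u$ on $\mathbb H$ has two properties:

- (a) $u\to+\infty$ as $r\to0$ and $\operatorname{dist}(y,\mathcal D)\to0$.
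- (b) For all small $a$, at each point of the projection of $\overline{\mathcal E_a}$ and for each $\delta>0$, $u$ is touched from above by a smooth $\tilde u$ of unit gradient with $\Delta\tilde u\le m\tanh u+\delta$ at that point.

Then

$$
u\ge U_{K,\eta}(\rho)\ \text{ on }\mathcal E_a\quad\text{for all small }a.\tag{3.18}
$$

To prove this, recall that $\mathcal E_a$ reaches $z=0$ only where $r\le a$ and $\operatorname{dist}(y,\mathcal D)\le a$. Since $U_{K,\eta}$ is bounded, (a) makes $U_{K,\eta}-u$ negative near these points when $a$ is small.

If (3.18) fails, this difference therefore attains a maximum $t>0$ at a bulk point of $\overline{\mathcal E_a}$. There the region $\{\tilde u+t\ge U_{K,\eta}\}$ touches $\Gamma$ from outside. For small $\delta$,

$$
\Delta\tilde u\le m\tanh(U_{K,\eta}-t)+\delta<m\tanh U_{K,\eta}.
$$

By (2.5), this region has $\mathsf H>0$, and $\mathsf B>0$ on the brane. This again contradicts (2.3).

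**Localization and statement (I).** The signed distance from a hemisphere satisfies (a) and (b), provided $\overline{\mathcal D}$ lies strictly on its positive side. Fix a neighborhood $\mathcal D''$ of $\overline{\mathcal D}$ and a number $r_1>0$.

Apply (3.18) first to a ball of radius $\ell_0$ containing $\overline{\mathcal D}$, for which $\sinh u=(\ell_0^2-|y|^2-r^2)/(2\ell_0r)$. By (3.11), a large $K$ confines $y$ to this ball and makes $r$ as small as we wish.

Next, cover the part of the closed ball outside $\mathcal D''$ by finitely many small balls whose closed doubles avoid $\overline{\mathcal D}$. Applying (3.18) to the exteriors of the doubles excludes the half-balls above them.

Hence there is $K_1$, independent of $\theta_0$, such that

$$
\mathsf B_0(K_1)>0\quad\Longrightarrow\quad\overline{\mathcal E_a}\subset\{r<r_1,\ y\in\mathcal D''\}\ \text{ for small }a.\tag{3.19}
$$

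For $\theta_0\le\theta_c$ the hypothesis always holds, which proves (I). By continuity it also holds on an interval $\theta_c<\theta_0<\theta_1$ when $m\lambda<1$.

**The critical shape (3.7).** Take an outer parallel domain $\mathcal D'$, and choose $\mathcal D''$ with closure inside $\mathcal D'$. Put $v=v_{\mathcal D'}$ and $u=u_{\mathcal D'}$.

Let $y\in\mathcal D''$ and let $r$ be small. Comparison with $\xi=y$ shows that every maximizer in (3.4) has $|\xi_0-y|=O(r)$. The critical point equation improves this to $O(r^2)$. In that range $-F_{\xi\xi}\simeq2/r^2$, so the maximizer is unique and non-degenerate. Thus $u$ is smooth there, and (3.16) with $\operatorname{tr}Q=m$ gives, uniformly,

$$
e^u=\frac{2v(y)}{r}\big[1+O(r^2)\big],\qquad \Delta u=m-2m\,e^{-2u}+O(e^{-4u}).
$$

For fixed $t>0$, on the other hand,

$$
m\tanh(u+t)=m-2m\,e^{-2t}e^{-2u}+O(e^{-4u}).
$$

So $\Delta u\le m\tanh(u+t)$ on $\{r<r_1,\ y\in\mathcal D''\}$ if $r_1$ is small.

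By (3.19), the function $u+t$ satisfies (a) and (b) for $\theta_c<\theta_0<\theta_1$. Choose $K<K_*$ and $\eta$ so that $U_{K,\eta}(\rho_0)\ge u_*-t$. Then (3.18) gives $u\ge u_*-2t$ on $\mathcal W_a$, that is,

$$
r\le\kappa\,e^{2t}\,v_{\mathcal D'}(y)\,\big[1+O(r_1^2)\big].
$$

Choosing $\mathcal D'$ close to $\mathcal D$, then $t$ small, then $r_1$ small, proves the second inclusion of (3.7). This completes (III).

**The outer bound (3.6).** Let $\mathcal V$ be the bulk region $\{(r,y)\in\mathcal W_{\rm cl}\}$. For small $a$, the set $\mathcal E_a\setminus\mathcal V$ has compact closure, so we may compare areas inside a compact set. We have

$$
S[\mathcal E_a\cap\mathcal V]+S[\mathcal E_a\cup\mathcal V]\le S[\mathcal E_a]+S[\mathcal V].
$$

Since $\mathcal E_a$ is minimal, it follows that $S[\mathcal E_a\cup\mathcal V]\le S[\mathcal V]$.

For any region $\mathcal F$ with slices $\mathcal F_\rho\subset\mathbb H$, the coarea formula gives

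$$
S[\mathcal F]\ge\int\cosh^m\!\rho\ \mathrm{Area}_{\mathbb H}(\partial\mathcal F_\rho)\,d\rho+\lambda\cosh^m\!\rho_0\ \mathrm{Area}_{\mathbb H}(\partial\mathcal F_{\rho_0}),
$$

with equality only if the slices do not depend on $\rho$. For $\mathcal F=\mathcal E_a\cup\mathcal V$, each slice is a compact deformation of $\mathcal W_{\rm cl}$, so the right side is at least $S[\mathcal V]$. Equality must hold. The slices equal $\mathcal W_{\rm cl}$ at very negative $\rho$, and hence at all $\rho$. Therefore $u_{\rm cl}\ge0$ on $\mathcal E_a$.

At distance $u\ge0$ from a surface with principal curvatures $k_i$,

$$
\Delta u=\sum_i\frac{\tanh u+k_i}{1+k_i\tanh u}.
$$

Each term is concave in $k_i$, so $\sum_ik_i=0$ implies $\Delta u\le m\tanh u$. At a point where $u_{\rm cl}$ is not smooth, take a small piece of $\gamma_{\rm cl}$ around a nearest point and bend it slightly away. The distance from this piece is the upper support required in (b).

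Thus (3.18) applies to $u_{\rm cl}$. Letting $\eta\to0$ and then $K\uparrow K_*$ proves (3.6).

For a ball, (3.4) is the signed distance from its hemisphere. This is immediate on the axis, where $\xi_0$ is the center, and it extends by the isometries that preserve the ball. The two bounds therefore meet, and the limiting RT surface is $u_{\mathcal D}=U_*(\rho)$. This completes (II).

#### 3.3.2 The entanglement behavior of a defect interval

Let $d=3$, $\mathcal D=(-\ell/2,\ell/2)$ and $\theta_0>\theta_c$. Following [9], we evaluate the entropies on the limiting surface, with cutoff $z\ge\epsilon$. Write the metric of $\mathbb H$ as $du^2+\cosh^2\!u\,d\tau^2$, with $u=u_{\mathcal D}$. Then

$$
\frac{\ell}{2z}=\cosh\rho\,(\cosh u\cosh\tau+\sinh u),\tag{3.20}
$$

and $y=\frac\ell2\tanh\frac\tau2$ on $\mathcal D$. All profile data below refer to $K_*$.

**The entanglement entropy of $\mathcal D$.** By (3.10), the area per unit $\tau$ has the element

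$$
w\,dl=\frac{R(1+R^2)}{(1+2R^2)\sin\chi}\,d\chi=-d(R\cos\chi)-\frac{K_*R^2}{1+R^2}\,d\varphi .\tag{3.21}
$$

Integrate from a large radius $R_\epsilon$ to the brane and add the DGP term. The result is $R_\epsilon+\mathcal G+O(R_\epsilon^{-1})$, where

$$
\mathcal G=\lambda\sqrt{1+R_0^2}-R_0\cos\chi_0-K_*\int_0^{\varphi_0}\frac{R^2\,d\varphi}{1+R^2}.\tag{3.22}
$$

By (3.20), $R_\epsilon=\ell/[2\epsilon(1+\cosh\tau)]+O(R_\epsilon^{-1})$, and $|\tau|$ ranges up to $\log(\ell/\epsilon)+O(1)$. The two ends, where $R_\epsilon$ is of order one, contribute a bounded amount. Integrating over $\tau$ gives

$$
S[\mathcal D]=\frac\ell\epsilon+2\,\mathcal G\log\frac\ell\epsilon+O(1).\tag{3.23}
$$

For $\lambda=0$ the surface is a conformal image of the zero-opening limit of the cones in [6], so $\mathcal G$ is then a limiting value of their corner function.

The condition $\mathsf B_0=0$ reads

$$
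K_*\tan\varphi_0=R_0\left(\frac{\lambda R_0}{\sqrt{1+R_0^2}}-\cos\chi_0\right).\tag{3.24}
$$

It brings (3.22) to the manifestly positive form

$$
\mathcal G=\frac{\lambda}{\sqrt{1+R_0^2}}+K_*\left(\tan\varphi_0-\varphi_0+\int_0^{\varphi_0}\frac{d\varphi}{1+R^2}\right).\tag{3.25}
$$

Two limits are of interest. First, let $\lambda<1$ and $\theta_0\downarrow\theta_c$. Then (3.25) becomes $[\lambda+(T_3+s_c^3/3)\sin\chi_c]/R_0=\mathcal C\sin\chi_c/R_0$ at leading order. By (3.15),

$$
\mathcal G\simeq\frac{\sin\chi_c}{\sin\theta_c}\sqrt{2\,\mathcal C\,(\theta_0-\theta_c)} .\tag{3.26}
$$

Second, take the semi-classical limit $s\to\infty$ at fixed $\lambda$. Here $K_*$ stays bounded. To see this, suppose $K_*\to\infty$ and multiply (3.24) by $\sin\varphi_0$. The left side stays bounded, because $\varphi_0\le\Omega(K_*)=O(K_*^{-1/2})$. But $X\to T(\chi)$ forces $\chi_0\to\pi$, so the right side grows as $(1+\lambda)s$, a contradiction.

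With $K_*$ bounded, (3.10) gives $\pi-\chi_0=O(s^{-2})$, and (3.24) gives $\cos\varphi_0=O(s^{-1})$. Hence $R_0=s+O(s^{-1})$ and $\Omega(K_*)\to\pi/2$. By (3.21), the last term of (3.22) tends to the finite part of the area per unit $\tau$ of a complete right-angled cone. This is minus the holographic corner function $a_E(\pi/2)$ [16], whose known value is about $0.47$ in these units [17].

The ratio of central charges used in [9] is

$$
\frac{c'}{c}=\frac{(1+\lambda)^{3/2}}{\sqrt{2+2\cos\theta_0+\lambda\sin^2\theta_0}}=(1+\lambda)s+O(s^{-1}).
$$

We conclude that

$$
\mathcal G=\frac{c'}{c}-a_E(\pi/2)+o(1).\tag{3.27}
$$

This confirms the leading coefficient in (1.2) and gives its first correction. From the brane perspective, the QES meets $\mathcal D$ at two right angles, and the quantum fields contribute a corner logarithm at each.

**The reflected entropy of $\mathcal D_{L/R}$.** Split $\mathcal D$ at $\tau=\tau_0$ into intervals of lengths $\ell_L$ and $\ell_R$. We normalize $S^R$ as in [9], as the minimal cross-section of the wedge including its DGP term. The convention of [18] is twice this.

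The unit vector field along $\partial_\tau$ is divergence-free both in the bulk and on the brane, and it is tangent to $\Gamma$ and to $\mathcal B$. All cross-sections anchored at the same place on the cutoff surface thus carry the same bulk and brane fluxes. These fluxes bound the two areas from below, with equality for $\tau=\tau_0$. So this cross-section is minimal.

On it, $u$ runs from $U_*(\rho)$ to the cutoff value, which by (3.20) satisfies $e^u\simeq2\ell_L\ell_R/(\ell\epsilon\cosh\rho)$. The area element is $\cosh\rho\,d\rho\,du$, so

$$
\begin{aligned}
S^R={}&\frac{\lambda-\cos\theta_0}{\sin\theta_0}\,\log\frac{2\ell_L\ell_R}{\ell\,\epsilon}-\int_0^{\rho_0}\cosh\rho\,\big(U_*+\log\cosh\rho\big)\,d\rho\\
&-\lambda\cosh\rho_0\,\big(u_*+\log\cosh\rho_0\big)+o(1).
\end{aligned}\tag{3.28}
$$

The integral converges, since $U_*\simeq-\frac12\log\rho$ near $\rho=0$. The coefficient of the logarithm approaches $c'/c$ in the semi-classical limit, as in (1.2). Unlike $\mathcal G$, it stays positive as $\theta_0\downarrow\theta_c$.

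## 4 Conclusions and discussions

We have shown that the shrinking and stable phases are separated by one critical angle for all bounded smooth defect subregions. The wedge opens continuously, with exponent $1/2$ in every dimension $d\ge3$. Near the transition, the free-boundary problem for the RT surface reduces to the single equation (3.3) on the defect. The couplings enter only through the amplitude (3.8).

From the brane perspective, (3.6) says that the quantum fields always push the QES toward the defect. The limiting wedge lies inside the classical wedge of every larger region, at proper distance at least $u_*/\sin\theta_0$ from its boundary. Balls saturate this bound.

The proofs also constrain the mutual information of two subregions with disjoint closures. It vanishes when the wedge of their union splits into one piece for each. By the inclusion $\mathcal E_a\subset\overline{\mathcal V}$, this happens for small $a$, at all couplings considered here, if the classical wedge of slightly enlarged regions splits. The brane fields therefore cannot create mutual information where the classical geometry has none, in line with the negative correction observed in [10]. By (3.19), for $m\lambda<1$ the wedge of any fixed pair also splits on a whole interval of angles above $\theta_c$. So mutual information sets in strictly later than the wedges themselves.

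Several questions remain. We have not excluded the intermediate phase proposed in [9], with a connected bulk wedge and a disconnected brane wedge, when the classical wedge is connected. We have computed entropies only for an interval, since other shapes require finer control near $\partial\mathcal D$ than (3.7) provides. Negative DGP couplings and excited states also lie outside our analysis, which uses the sign of $\lambda$ in (2.3) and the warped metric (2.1).
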